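\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\MI}{{\mathcal{MI}^!_1}}

\begin{document}

\title{Period functions of real-analytic modular forms\\ via Eichler integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Up to elementary factors, the coefficients of the period polynomial of a cusp form are the critical values of its L-function. Hecke operators act on these polynomials by rational matrices, and this leads to Manin's Periods Theorem \cite{M}: the critical values of a normalised eigenform at integers of one parity are proportional over its field of coefficients. Lewis and Zagier \cite{LZ} found the counterpart of the period polynomial for Maass cusp forms, and M\"uhlenbruch \cite{MTh} extended it to real weights.

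Diamantis and Drewitt \cite{DD} carried these ideas over to Brown's spaces $\M^!_{r,s}$ of real-analytic modular forms \cite{BrI, BrIII}. They attach an L-function $L^*_f$ to every such form and a period function to every modular iterated integral of length one, and they state two main theorems. The first expresses the period function through L-values. The second extends Manin's theorem to weakly holomorphic forms.

In this paper we give short proofs of a corrected version of the first theorem and of the second theorem in full. A correction cannot be avoided, because \emph{the first theorem is false as printed}. (Statements and numbering refer to the arXiv version of \cite{DD}; we have not compared it with the journal version.)

\medskip

Let $F$ be a modular iterated integral of length one and weights $(r,s)$. It is a sum $F_0+\dots+F_{\min(r,s)}$ of eigenfunctions of the Laplacian. With the raising operator $\partial=\partial_r=2iy\frac{\partial}{\partial z}+r$, set
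\begin{multline}\label{omegak}
\omega_k(h;\zeta)=y^{k-1}\,\partial_r h(z)\,(\zeta-z)^{r-k}(\zeta-\bar z)^{s-k}dz\\
+(s-k)y^{k-1}h(z)(\zeta-z)^{r-k+1}(\zeta-\bar z)^{s-k-1}d\bar z,
\end{multline}
as in Prop.~5.1 of \cite{DD}. Let $v_k(\zeta)$ be the regularised integral of $\omega_k(F_k;\zeta)$ from $\zeta$ to the cusp (see Sect.~\ref{cocycles}). The \emph{period function} of $F$ is
$$P(\zeta)=\sum_{k=0}^{\min(r,s)}\left(\zeta^{r+s-2k}v_k(-1/\zeta)-v_k(\zeta)\right).$$
We obtain $P'(\zeta)$ by deleting the terms of degree $0$ and $r+s-2k$ from the $k$-th summand. Theorems 1.4 and 5.3 of \cite{DD} assert that, if $r\equiv s \pmod 4$, then
\begin{equation}\label{printed}
P'(\zeta)=\sum_{k=0}^{\min(r,s)}\ \sum_{l=1}^{r+s-2k-1}a_{k,l}\,L^*_{F_k}(k+l)\,\zeta^l
\end{equation}
with explicit $a_{k,l}\in\Q(i)$. No choice of the constants makes this true in general.

\begin{prop}\label{counter}
There is a modular iterated integral $F=F_0$ of length one and weights $(5,5)$ such that $L^*_F=0$ and $P'\neq0$.
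\end{prop}

The formula becomes true, and needs no congruence modulo $4$, once $F_k$ is raised $s-k+1$ times.

\begin{thm}\label{main}
For every modular iterated integral $F$ of length one and weights $(r,s)$,
$$P'(\zeta)=\sum_{k=0}^{\min(r,s)}\ \sum_{l=1}^{r+s-2k-1}\frac{i^{\,l+1}(r-k)!}{l!\,(r+s-2k-l)!}\;L^*_{\partial^{s-k+1}F_k}(k+l)\,\zeta^l.$$
\end{thm}

The precise version, Th.~\ref{precise}, gives the deleted terms too. In Sect.~\ref{compare} we rewrite it in terms of $L^*_{F_k}$ and $L^*_{\partial F_k}$. For $r=s$ this recovers \eqref{printed} for the odd powers of $\zeta$, and for all powers if $F(-\bar z)=F(z)$.

The proof has one idea. By the Leibniz rule, raising the weight changes \eqref{omegak} only by a constant factor and an exact form. After $s-k$ steps one reaches the Eichler form of a weakly holomorphic modular form, so that $v_k$ is an ordinary Eichler integral plus a constant. This replaces the passage to Maass forms of weight $r-s$, the results of \cite{MTh} and the computation along the imaginary axis used in \cite{DD}. From the structure theory of \cite{BrIII} it uses only what is needed to define $P$.

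The second theorem is the following (Th.~1.5 and Th.~6.3 of \cite{DD}). Here $S^!_{n+2}$ is the space of weakly holomorphic forms of even weight $n+2\ge4$ with zero constant term, and $D=\frac{1}{2\pi i}\frac{d}{dz}$.

\begin{thm}\label{manin}
Let $f\in S^!_{n+2}$ represent a Hecke eigenclass in $S^!_{n+2}/D^{n+1}M^!_{-n}$, and let $K_f$ be the field generated by its Fourier coefficients. There are $\omega^\pm(f)\in\C$ such that, for $2\le j\le n$,
$$L^*_f(j)\in\omega^+(f)K_f\quad\text{if $j$ is odd,}\qquad L^*_f(j)\in\omega^-(f)K_f\quad\text{if $j$ is even.}$$
\end{thm}

The proof in \cite{DD} uses the algebraic de Rham theory of Brown and Hain \cite{BH} and Guerzhoy's multiplicity two theorem \cite{G}. An alternative due to Bringmann, mentioned there, rests on \cite{BGKO}. We need only the Eichler-Shimura theorem for holomorphic cusp forms.

\medskip

Several ingredients are borrowed. The primitive in Prop.~\ref{key} is a truncation of Brown's generating function $\sum \mathcal H(f)_{r,s}(X-zY)^r(X-\bar zY)^s$ (Sect.~1.2 of \cite{BrIII}), and the proposition is a one-sided version of his differential equation for it. Related identities between cycle integrals of raised Maass forms appear in \cite{AS}. Lemma \ref{eichler} is known (cf.\ \cite{BFK, BGKO} and Sect.~6 of \cite{DD}). The method of Sect.~\ref{alg} is Manin's, with the Hecke action in the form given by Choie and Zagier \cite{CZ}.

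\section{Real-analytic modular forms}\label{basics}
The group $\G=\mathrm{SL}_2(\ZZ)$ is generated by $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We write $U=TS$, $z=x+iy$ and $q=e^{2\pi iz}$. For integers $r\equiv s\pmod 2$, the space $\M^!_{r,s}$ consists of the real-analytic functions $f$ on the upper half-plane $\HH$ which satisfy $f(\g z)=(cz+d)^r(c\bar z+d)^sf(z)$ for all $\g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\G$ and have an expansion
$$f(z)=\sum_{|j|\le M}\ \sum_{m,m'\ge-N}a^{(j)}_{m,m'}\,y^jq^m\bar q^{m'}.$$
Collecting the terms with $m+m'$ positive, zero and negative, respectively, we split
\begin{equation}\label{split}
f=\tilde f+f^0+\mathring f.
\end{equation}
The holomorphic elements of $\M^!_{r,0}$ form the space $M^!_r$ of weakly holomorphic forms. We write $S_r$ for the usual cusp forms and $M^!=\oplus_rM^!_r$.

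\subsection{Eigenforms for the Laplacian}
The operators
$$\partial_r=2iy\frac{\partial}{\partial z}+r,\qquad\bar\partial_s=-2iy\frac{\partial}{\partial\bar z}+s$$
map $\M^!_{r,s}$ to $\M^!_{r+1,s-1}$ and $\M^!_{r-1,s+1}$, respectively (Lemmas 2.5 and 2.6 of \cite{BrI}). We drop the indices when the weights are understood. Thus $\partial^j=\partial_{r+j-1}\cdots\partial_r$ in weights $(r,s)$, and we use this notation for non-modular functions too.

Both operators obey the Leibniz rule, as in $\partial_{r+r'}(fh)=h\,\partial_rf+f\,\partial_{r'}h$. They kill $y\in\M^!_{-1,-1}$, so they commute with multiplication by $y$. They also preserve each space $\C[y^{\pm1}]q^m\bar q^{m'}$, so they respect the splitting \eqref{split}.

The Laplacian is
$$\Delta_{r,s}=-\bar\partial_{s-1}\partial_r+r(s-1)=-\partial_{r-1}\bar\partial_s+s(r-1).$$
These two expressions give $\Delta_{r+1,s-1}\partial_r=\partial_r\Delta_{r,s}$. We shall work with the equation $\Delta_{\alpha,\beta}f=-(\alpha+\beta)f$, that is,
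\begin{equation}\label{eigen}
\bar\partial_{\beta-1}\partial_\alpha f=(\alpha+1)\beta f.
\end{equation}
By the commutation rule, if $f$ solves \eqref{eigen} in weights $(\alpha,\beta)$, then $\partial_\alpha f$ solves it in weights $(\alpha+1,\beta-1)$. Direct substitution shows that $y$ and $y^{-\alpha-\beta}$ are solutions.

\subsection{Modular iterated integrals of length one}
These form the largest subspace $\MI$ of $\oplus_{r,s\ge0}\M^!_{r,s}$ such that
$$\partial\MI\subset\MI+M^![y^{\pm1}]\qquad\text{and}\qquad\bar\partial\MI\subset\MI+\overline{M^!}[y^{\pm1}].$$
The definition of the period function presupposes the following result of Brown.

\begin{prop}\label{brown} {\rm(Prop.~5.8 and Lemma 4.3 of \cite{BrIII})}
Each $F\in\MI$ of weights $(r,s)$ has a unique decomposition $F=F_0+\dots+F_{\min(r,s)}$ with $F_k\in\MI\cap\M^!_{r,s}$ and $\Delta_{r,s}F_k=(k-1)(r+s-k)F_k$. Moreover, $F_k^0=ay^{k-r-s}+by^{1-k}$ for some $a,b\in\C$ depending on $k$.
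\end{prop}

For a fixed $k$ we put
\begin{equation}\label{notation}
\alpha=r-k,\qquad\beta=s-k,\qquad n=\alpha+\beta,\qquad f=y^kF_k\in\M^!_{\alpha,\beta}.
\end{equation}
Then $n$ is even and $f^0=ay^{-n}+by$. Since $r(s-1)-(k-1)(r+s-k)=(\alpha+1)\beta$, the function $f$ solves \eqref{eigen}.

\section{L-functions}\label{Lfunctions}
Let $h\in\M^!_{r,s}$ and write $h^0(it)=\sum_jc_jt^j$. The L-function of \cite{DD} is
$$L^*_h(w)=I_h(w)+i^{r-s}I_h(r+s-w),$$
where
$$I_h(w)=\int_1^\infty\tilde h(it)t^{w-1}dt-\sum_j\frac{c_j}{w+j}+\int_1^{-\infty}\mathring h(it)t^{w-1}dt.$$
The function $\mathring h(it)$ is a finite combination of terms $t^je^{-2\pi mt}$ with $m<0$, and the last path passes below $t=0$. Such a term contributes $(2\pi m)^{-j-w}\Gamma(j+w,2\pi m)$ with the principal branch, in agreement with Sect.~3.1 of \cite{DD}. Since $I_{yh}(w)=I_h(w+1)$, we have
\begin{equation}\label{shift}
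L^*_{yh}(w)=L^*_h(w+1).
\end{equation}

Fix an even $n\ge0$. An integer matrix $\g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ of positive determinant acts on the right by $(E|\g)(\zeta)=(c\zeta+d)^nE(\g\zeta)$. This applies to functions on either half-plane and to the space $P_n(\C)$ of polynomials of degree at most $n$, and we extend it linearly to sums of matrices. The \emph{Eichler integral} of $g\in M^!_{n+2}$ is
$$E_g(\zeta)=\int_\zeta^{i\infty}\tilde g(z)(\zeta-z)^ndz+\int_\zeta^0g^0\,(\zeta-z)^ndz+\int_\zeta^{-i\infty}\mathring g(z)(\zeta-z)^ndz,$$
and its \emph{period polynomial} is $\rho_g=E_g|(S-1)$.

\begin{lem}\label{eichler}
For $g\in M^!_{n+2}$ we have $\displaystyle\rho_g(\zeta)=\sum_{l=0}^n\binom nl i^{\,l+1}L^*_g(l+1)\,\zeta^l$.
\end{lem}
\begin{proof}
Break the three paths at $i$ and put $z=it$ on the remaining parts. This gives
$$E_g(\zeta)=\int_\zeta^ig(z)(\zeta-z)^ndz+Q(\zeta),\qquad Q(\zeta)=i\sum_{l=0}^n\binom nl(-i)^lI_g(l+1)\zeta^{n-l}.$$
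As $Si=i$, the substitution $z\mapsto Sz$ shows that the integral is fixed by $|S$. Hence $\rho_g=Q|S-Q$, in which $\zeta^l$ has the coefficient $\binom nli^{\,l+1}\left(I_g(l+1)+i^{\,n+2}I_g(n+1-l)\right)$.
\end{proof}

\section{Maass-Selberg forms}\label{MS}
Fix $\zeta$ and set $X=\zeta-z$, $Y=\zeta-\bar z$, so that $Y-X=2iy$. For integers $\alpha,\beta\ge0$ and a smooth function $h$ on $\HH$, let
$$\omega_{\alpha,\beta}(h)=y^{-1}\left(\partial_\alpha h\cdot X^\alpha Y^\beta dz+\beta hX^{\alpha+1}Y^{\beta-1}d\bar z\right).$$
With the notation \eqref{notation}, the Maass-Selberg form \eqref{omegak} is $\omega_k(h;\zeta)=\omega_{\alpha,\beta}(y^kh)$.

\begin{prop}\label{key}
Let $h$ be a smooth solution of \eqref{eigen} on $\HH$, and let $n=\alpha+\beta$. Then $y^{-1}\partial^{\beta+1}h$ is holomorphic and
\begin{equation}\label{keyeq}
\omega_{\alpha,\beta}(h)=\frac{\alpha!}{n!}\left(y^{-1}\partial^{\beta+1}h\right)X^ndz+d\Phi_h,
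\end{equation}
where
$$\Phi_h=-2i\sum_{j=1}^\beta\frac{\alpha!}{(\alpha+j)!}\,\partial^jh\cdot X^{\alpha+j}Y^{\beta-j}.$$
\end{prop}
\begin{proof}
We use induction on $\beta$. If $\beta=0$, then \eqref{keyeq} is the definition of $\omega_{n,0}$, and \eqref{eigen} says that $\bar\partial_0(y^{-1}\partial h)=0$, which is holomorphy.

Let $\beta\ge1$ and $R=X^{\alpha+1}Y^{\beta-1}$. From $Y-X=2iy$ we get
$$\partial_{-\alpha-1}R=-(\alpha+1)X^\alpha Y^\beta,\qquad\bar\partial_{1-\beta}R=-(\beta-1)X^{\alpha+2}Y^{\beta-2}.$$
For every smooth $\phi$ we have $2iy\,d\phi=\partial_0\phi\,dz-\bar\partial_0\phi\,d\bar z$. The Leibniz rule and \eqref{eigen} therefore give
\begin{align*}
2iy\,d(\partial h\cdot R)={}&\left(\partial^2h\cdot R-(\alpha+1)\,\partial h\cdot X^\alpha Y^\beta\right)dz\\
&+\left((\beta-1)\,\partial h\cdot X^{\alpha+2}Y^{\beta-2}-(\alpha+1)\beta hR\right)d\bar z.
\end{align*}
In other words,
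$$(\alpha+1)\,\omega_{\alpha,\beta}(h)=\omega_{\alpha+1,\beta-1}(\partial h)-2i\,d(\partial h\cdot R).$$
It remains to apply the induction hypothesis to $\partial h$.
\end{proof}

\section{Cocycles associated to modular iterated integrals of length one}\label{cocycles}
Let $F\in\MI$ have weights $(r,s)$, fix $k$, and keep the notation \eqref{notation}. The function $v_k$ of Prop.~5.1 of \cite{DD} is
$$v_k(\zeta)=\int_\zeta^{i\infty}\omega_{\alpha,\beta}(\tilde f+ay^{-n})+\int_\zeta^0\omega_{\alpha,\beta}(by)+\int_\zeta^{-i\infty}\omega_{\alpha,\beta}(\mathring f)\qquad(\zeta\in\HH).$$
Each path runs from $\zeta$ to $i$ within $\HH$ and then along $z=it$, $\bar z=-it$. The last integrand may have a pole at $t=0$. We treat it as in Sect.~\ref{Lfunctions}, which is how this integral is read in the proof of Th.~5.3 of \cite{DD}. The proof below shows that the integrals converge and that it does not matter on which side we pass the pole.

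The associated cocycle is $\sigma_k(\g)=v_k|(\g-1)$, and $P=\sum_k\sigma_k(S)$. Thus Th.~\ref{main} is contained in the next statement.

\begin{thm}\label{precise}
The function $g=y^{k-1}\partial^{\beta+1}F_k$ belongs to $M^!_{n+2}$, and
$$v_k=\frac{\alpha!}{n!}E_g+C,\qquad\text{where}\quad C=-2a\,i^{\beta-\alpha+1}\sum_{j=1}^\beta\frac{\alpha!\,\beta!}{(\alpha+j)!\,(\beta-j)!}.$$
Consequently,
$$\sigma_k(S)(\zeta)=\sum_{l=0}^n\frac{i^{\,l+1}\alpha!}{l!\,(n-l)!}\,L^*_{\partial^{\beta+1}F_k}(k+l)\,\zeta^l+C(\zeta^n-1).$$
\end{thm}
\begin{proof}
The form $g=y^{-1}\partial^{\beta+1}f$ has weights $(n+2,0)$, and it is holomorphic by Prop.~\ref{key}. Since $\partial$ and $\bar\partial$ respect \eqref{split}, each of
$$h=\tilde f,\quad ay^{-n},\quad by,\quad\mathring f$$
solves \eqref{eigen}. As $\partial_ny^{-n}=0$, the corresponding functions $y^{-1}\partial^{\beta+1}h$ are $\tilde g$, $0$, $g^0$, $\mathring g$.

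Integrate \eqref{keyeq} for each $h$ along its path. For $h=\mathring f$, the restriction of \eqref{keyeq} to $z=it$ involves only single-valued holomorphic functions of $t\in\C\setminus\{0\}$, so it holds along the whole path. The holomorphic terms add up to $\frac{\alpha!}{n!}E_g(\zeta)$, and we are left with the boundary values of $\Phi_h$.

At $z=\zeta$ these vanish, because each term of $\Phi_h$ has a factor $X$. At the other end, $\Phi_{\tilde f}$ and $\Phi_{\mathring f}$ decay exponentially, while $\Phi_{by}$ is $y$ times a polynomial in $X,Y$ and so vanishes at $z=0$. Finally,
$$\partial^jy^{-n}=\frac{(-1)^j\beta!}{(\beta-j)!}\,y^{-n},\qquad\frac Xy\to-i,\quad\frac Yy\to i\quad\text{as $z\to i\infty$},$$
so that $\Phi_{ay^{-n}}\to C$. This proves the formula for $v_k$. Now apply $|(S-1)$ and use Lemma \ref{eichler} and \eqref{shift}.
\end{proof}

\subsection{Comparison with the L-function of $F_k$}\label{compare}
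This subsection examines \eqref{printed}. It is not used in the proofs of Th.~\ref{main} and Th.~\ref{manin}.

We need two recurrences. First, for $h\in\M^!_{r,s}$,
\begin{equation}\label{recL}
L^*_{\partial h}(w)+L^*_{\bar\partial h}(w)=(r+s-2w)L^*_h(w).
\end{equation}
Indeed, $\partial_r+\bar\partial_s=2y\frac{\partial}{\partial y}+r+s$, so integration by parts gives
$$I_{\partial h}(w)+I_{\bar\partial h}(w)=(r+s-2w)I_h(w)-2h(i).$$
The sign in the definition of $L^*_{\partial h}$ and $L^*_{\bar\partial h}$ is $-i^{r-s}$. Hence the two sides of \eqref{recL} differ by $2(1-i^{r-s})h(i)$, which is zero because $h(i)=h(Si)=i^{r-s}h(i)$.

Second, let $K_l(\alpha,\beta)$ be the coefficient of $t^l$ in $(1+t)^\alpha(1-t)^\beta$. Applying $\alpha+\beta-2t\frac{d}{dt}$ to this function gives the usual recurrence for Krawtchouk polynomials,
\begin{equation}\label{recK}
\alpha K_l(\alpha-1,\beta+1)+\beta K_l(\alpha+1,\beta-1)=(\alpha+\beta-2l)K_l(\alpha,\beta).
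\end{equation}

\begin{prop}\label{twoterm}
For $0<l<n$, the coefficient of $\zeta^l$ in $\sigma_k(S)$ is
$$i^{\,l+1}\left(K_l(\alpha,\beta)\,L^*_{\partial F_k}(k+l)-\beta K_l(\alpha+1,\beta-1)\,L^*_{F_k}(k+l)\right).$$
\end{prop}
\begin{proof}
Put $\kappa_j=K_l(\alpha+j,\beta-j)$ and $\Lambda_j=L^*_{\partial^jf}(l)=L^*_{\partial^jF_k}(k+l)$. These values are finite, since the constant term of $\partial^jf$ produces poles only at $-1,0,n,n+1$. Set
$$B_j=\kappa_j\Lambda_{j+1}-(\beta-j)\kappa_{j+1}\Lambda_j.$$
For $1\le j\le\beta$, equations \eqref{eigen}, \eqref{recL} and \eqref{recK} give
\begin{align*}
\Lambda_{j+1}&=(n-2l)\Lambda_j-(\alpha+j)(\beta-j+1)\Lambda_{j-1},\\
(\beta-j)\kappa_{j+1}&=(n-2l)\kappa_j-(\alpha+j)\kappa_{j-1}.
\end{align*}
Hence $B_j=(\alpha+j)B_{j-1}$, and $B_0=\frac{\alpha!}{n!}B_\beta=\frac{\alpha!}{n!}\binom nl\Lambda_{\beta+1}$. By Th.~\ref{precise}, the coefficient in question is $i^{\,l+1}B_0$.
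\end{proof}

Let $h^\star(z)=h(-\bar z)$. This involution interchanges the two weights, $q$ with $\bar q$, $\partial$ with $\bar\partial$, and $M^!$ with $\overline{M^!}$. It therefore preserves $\MI$ and commutes with the Laplacian. It also respects \eqref{split} and does not change values on the imaginary axis, so $L^*_{h^\star}=L^*_h$.

\begin{cor}\label{equal}
Let $r=s$ and $0<l<n$. \newline
1. If $l$ is odd, the coefficient of $\zeta^l$ in $\sigma_k(S)$ is $-i^{\,l+1}\alpha K_l(\alpha+1,\alpha-1)L^*_{F_k}(k+l)$. \newline
2. If $l$ is even and $F_k^\star=F_k$, that coefficient is zero.
\end{cor}
\begin{proof}
We use Prop.~\ref{twoterm}. For odd $l$ we have $K_l(\alpha,\alpha)=0$, which gives 1. In case 2 we have $(\partial f)^\star=\bar\partial f$ and $K_l(\alpha-1,\alpha+1)=K_l(\alpha+1,\alpha-1)$. Thus \eqref{recL} and \eqref{recK} become
$$L^*_{\partial f}(l)=(\alpha-l)L^*_f(l),\qquad\alpha K_l(\alpha+1,\alpha-1)=(\alpha-l)K_l(\alpha,\alpha),$$
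and the two terms cancel.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{counter}]
Let $\delta=q\prod_{m\ge1}(1-q^m)^{24}$. By Th.~1.1 of \cite{BrIII} there are forms $\mathcal H_{r,s}\in\MI\cap\M^!_{r,s}$ ($r,s\ge0$, $r+s=10$), Brown's real-analytic cusp forms attached to $\delta$, which have Laplace eigenvalue $-10$ and satisfy
$$\partial\mathcal H_{r,s}=(r+1)\mathcal H_{r+1,s-1}\quad(s\ge1),\qquad\partial\mathcal H_{10,0}=-2\pi y\,\delta.$$
Put $H=\mathcal H_{5,5}$ and $F=\frac12(H-H^\star)$. Then $F\in\MI$, $F=F_0$ and $L^*_F=0$.

The difference $H-F$ is fixed by $\star$. By Cor.~\ref{equal}, the period functions of $F$ and $H$ have the same coefficient of $\zeta^2$. Since $y^{-1}\partial^6H=-2\pi\frac{10!}{5!}\delta$, Th.~\ref{precise} shows that this coefficient is
$$-2\pi\binom{10}{2}i^3L^*_\delta(3)=90\pi i\int_0^\infty\delta(it)\,t^2dt.$$
It is not zero, because $\delta(it)>0$.
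\end{proof}

The step that fails in the proof of Th.~5.3 of \cite{DD} is the integration of a term $2i\frac{\partial}{\partial z}(\cdots)$ along the imaginary axis as a total derivative. We have $2i\frac{\partial}{\partial z}=\frac{\partial}{\partial y}+i\frac{\partial}{\partial x}$, and the $x$-derivative is lost there. For the form $F$ above it accounts for the whole period function. The same derivative is needed for odd Maass forms in \cite{LZ}, and the L-series of $\partial F$ also enters the converse theorem of \cite{DP}.

\section{An application to algebraicity}\label{alg}
Let $n\ge2$ be even, and write $p^+$ and $p^-$ for the even and odd parts of a polynomial $p$. Set
$$W=\{p\in P_n(\C):\ p|(1+S)=p|(1+U+U^2)=0\}.$$
We use the classical Eichler-Shimura theorem in the following form.

\begin{thm}\label{ES} {\rm(Sect.~1.1 of \cite{KZ})}
The space $W$ is the sum of its subspaces $W^+$ and $W^-$ of even and odd polynomials. With $V^+=W^+/\C(\zeta^n-1)$ and $V^-=W^-$, each of the two maps $S_{n+2}\to V^\pm$, $g\mapsto\rho_g^\pm$, is an isomorphism.
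\end{thm}

For $g=\sum_{\nu\ne0}c_\nu q^\nu\in S^!_{n+2}$, termwise integration gives
\begin{equation}\label{fourier}
E_g(\zeta)=-n!\sum_{\nu\neq0}\frac{c_\nu}{(2\pi i\nu)^{n+1}}\,e^{2\pi i\nu\zeta}.
\end{equation}
In particular $E_g|T=E_g$, so $\rho_g=E_g|(S-1)=E_g|(U-1)$. Since $S^2=U^3=-1$ acts trivially, $\rho_g\in W$. If $g=D^{n+1}h$ with $h\in M^!_{-n}$, then $E_g$ is a multiple of $h-h^0$, and therefore
\begin{equation}\label{bol}
\rho_{D^{n+1}h}\in\C(\zeta^n-1).
\end{equation}
The Hecke operators are given by $T_mg=\sum_{ad=m}a^{n+1}\sum_\nu c_{d\nu}q^{a\nu}$, with $a,d>0$.

\begin{lem}\label{hecke}
For each $m\ge1$ there is a $\ZZ$-linear combination $A_m$ of integer matrices of determinant $m$ which preserves $\C(\zeta^n-1)$ and satisfies
$$\rho^\pm_{T_mg}=\rho_g^\pm|A_m\qquad\text{for all $g\in S^!_{n+2}$.}$$
\end{lem}
\begin{proof}
Let $H_m$ be the formal sum of the matrices $M=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=m$ and $0\le b<d$. Right multiplication by $S$ permutes the cosets $\G M$, so $H_m(S-1)=\sum_M(\g_M-1)M$ for some $\g_M\in\G$. The $\g$ for which $\g-1$ lies in the right ideal $(S-1)\ZZ[\G]+(T-1)\ZZ[\G]$ form a subgroup containing $S$ and $T$, hence all of $\G$. We can therefore write
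$$H_m(S-1)=(S-1)A_m+(T-1)A_m'.$$
It follows that every function $E$ of period $1$, on either half-plane, satisfies
$$(E|H_m)|(S-1)=(E|(S-1))|A_m.$$
We apply this to three functions. By \eqref{fourier}, $H_m$ sends $E_g(\zeta)$ to $E_{T_mg}(\zeta)$ and $E_g(-\zeta)$ to $E_{T_mg}(-\zeta)$. So $A_m$ sends $\rho_g(\zeta)$ to $\rho_{T_mg}(\zeta)$ and $\rho_g(-\zeta)$ to $\rho_{T_mg}(-\zeta)$, which gives the formula. The choice $E=1$ gives the assertion about $\zeta^n-1$, because $1|H_m$ is constant.
\end{proof}

\begin{proof}[Proof of Th.~\ref{manin}]
If the class of $f$ is zero, the values in question vanish by \eqref{bol} and Lemma \ref{eichler}. Otherwise, write
\begin{equation}\label{eigenclass}
T_mf=\lambda_mf+D^{n+1}h_m,\qquad h_m\in M^!_{-n}.
\end{equation}
We first note that $\lambda_m\in K_f$. The space $M^!_{-n}$ is spanned by forms with rational coefficients. So a $K_f$-linear projection $\C\to K_f$, applied to the Fourier coefficients in \eqref{eigenclass}, yields a relation of the same shape with an eigenvalue in $K_f$. The eigenvalue of a non-zero class is unique.

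By Th.~\ref{ES} and Lemma \ref{hecke}, $A_m$ acts on $V^\pm$ and corresponds to $T_m$ on $S_{n+2}$. Consider
$$V^\pm_\lambda=\{p\in V^\pm:\ p|A_m=\lambda_mp\ \text{ for all $m$}\}.$$
This space has dimension at most one, because a cusp form with eigenvalues $\lambda_m$ has coefficients $c_m=\lambda_mc_1$. It is defined over $K_f$, because $V^\pm$ and the $A_m$ are defined over $\Q$. It contains the image of $\rho_f^\pm$, by \eqref{bol}, \eqref{eigenclass} and Lemma \ref{hecke}.

Hence, modulo $\C(\zeta^n-1)$, each of $\rho_f^+$ and $\rho_f^-$ is a complex multiple of a polynomial with coefficients in $K_f$. For $2\le j\le n$, multiples of $\zeta^n-1$ do not affect the coefficient of $\zeta^{j-1}$, which equals $\binom n{j-1}i^jL^*_f(j)$ by Lemma \ref{eichler}. For $j$ of a fixed parity, $i^j$ is constant up to sign, and the theorem follows.
\end{proof}

\end{document}
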